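\documentclass[reqno]{amsproc}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.03in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\title[Almost K\"ahler manifolds with nonnegative Ricci curvature]
{Almost K\"ahler manifolds and integrability with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g,J,\omega)$ be a closed almost K\"ahler manifold of real dimension $2n$. Assuming that the Ricci tensor is $J$-invariant and $\mu g\le\Ric\le2\mu g$, Dr\u{a}ghici proved that $J$ is integrable. We replace the constant $2$ by $4$ in every dimension. More generally, it suffices that the square roots of the Ricci eigenvalues satisfy the triangle inequalities.

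Secondly, without the invariance assumption, we prove that $\Ric\ge0$ implies $c_1^2\cdot[\omega]^{n-2}\ge0$ in every dimension. Equality forces the metric to be K\"ahler if the Ricci tensor is $J$-invariant, if the Hermitian scalar curvature is constant, or if $n=2$. Both parts rest on an algebraic property of the torsion of the canonical connection. For $n\ge3$ the case of an arbitrary nonnegative $J$-invariant Ricci tensor remains open.
\end{abstract}

\maketitle

\section{Introduction}

The first part of this paper concerns a question of Blair and Ianu\c{s} \cite{BI}. They showed that the critical points of the total scalar curvature, among metrics compatible with a symplectic form, are those with $J$-invariant Ricci tensor, and they asked whether such metrics on closed manifolds are K\"ahler. The Einstein case is Goldberg's conjecture \cite{Go}, proved by Sekigawa \cite{Se} for nonnegative scalar curvature. Some further assumption is needed, as the twistor examples of Davidov and Mu\v{s}karov \cite{DM} show. Dr\u{a}ghici gave a positive answer when $\Ric\ge0$ in real dimension four \cite{D2}, and when $\mu g\le\Ric\le2\mu g$, $\mu\ge0$, in any dimension \cite{D1}. The latter is the best pinching result known to us. See \cite{AD} for a survey and \cite{Ki} for criteria involving derivatives of the curvature.

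Let $(M,g,J)$ be a closed connected almost Hermitian manifold of real dimension $2n\ge4$. It is \emph{almost K\"ahler} if $\omega=g(J\cdot,\cdot)$ is closed. For the Levi-Civita connection $\nabla$ our conventions are
\[
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad R(X,Y,Z,W)=g(R(X,Y)Z,W).
\]
Tensors are extended complex multilinearly. Components refer to a unitary frame $e_1,\dots,e_n$ of $T^{1,0}M$, repeated indices are summed, and the squared norm of an array is the sum of the squared moduli of all its entries. Put
\[
\Ric'=(\Ric_{a\bar b}),\qquad \Ric''=(\Ric_{ab}).
\]
The Ricci tensor is $J$-invariant exactly when $\Ric''=0$. The eigenvalues $\lambda_1\le\dots\le\lambda_n$ of $\Ric'$ are those of the $J$-invariant part of $\Ric$, each counted once for a complex line.

\begin{theorem}[Invariant Ricci tensor]\label{thm:pinch}
Let $(M,g,J)$ be a closed almost K\"ahler manifold with $n\ge3$ and $J$-invariant Ricci tensor. Suppose that at every point
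\begin{equation}\label{eq:triangle}
\lambda_1\ge0,\qquad \sqrt{\lambda_n}\le\sqrt{\lambda_1}+\sqrt{\lambda_2}.
\end{equation}
Then $(M,g,J)$ is K\"ahler. In particular this holds if $\mu g\le\Ric\le4\mu g$ for some function $\mu\ge0$.
\end{theorem}

In the second part we drop the invariance and the pinching. On a K\"ahler manifold with $\Ric\ge0$ the class $c_1$ has a semipositive representative. On an almost K\"ahler manifold the natural representative is the Ricci form of the canonical Hermitian connection. It differs from the Riemannian Ricci form by torsion terms, and for $n\ge3$ their $(1,1)$-part can be indefinite. It is known that $\Ric\ge0$ gives $c_1\cdot[\omega]^{n-1}\ge0$; see \cite{AD}. We show that the next inequality also survives.

\begin{theorem}[A Chern number inequality]\label{thm:chern}
Let $(M,g,J,\omega)$ be a closed almost K\"ahler manifold with $n\ge2$ and $\Ric'\ge0$. Then
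\[
c_1^2\cdot[\omega]^{n-2}\ge0 .
\]
The inequality is strict if $\Ric'$ has rank at least two at some point.
\end{theorem}

\begin{theorem}[The case of equality]\label{thm:equality}
Let $(M,g,J,\omega)$ be a closed almost K\"ahler manifold with $\Ric\ge0$ and $c_1^2\cdot[\omega]^{n-2}=0$. Then it is K\"ahler in each of the following cases:
\begin{enumerate}
\item the Ricci tensor is $J$-invariant;
\item the Hermitian scalar curvature is constant;
\item $n=2$.
\end{enumerate}
\end{theorem}

The Hermitian scalar curvature is, up to a constant factor, the trace of the Ricci form of the canonical connection. We make three remarks on the scope of these results.
\begin{enumerate}
\item For $n\ge3$ we do not settle the question of Blair and Ianu\c{s} under the sole additional assumption $\Ric\ge0$. Condition \eqref{eq:triangle} is exactly the range in which the Ricci term of Sekigawa's formula has a sign for all values of the torsion; see Remark~\ref{rem:sharp}.
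\item For $n\ge3$ we do not know whether Theorem~\ref{thm:equality} holds without (1) or (2).
\item For $n=2$ the torsion term in the $(1,1)$-part of the Ricci form is semipositive, and Theorem~\ref{thm:chern} follows at once from known identities \cite{D2,AD}. Its content lies in the higher dimensions.
\end{enumerate}

The formulas of Section~\ref{sec:connection} are standard \cite{AD}. The integral formula we use is Sekigawa's \cite{Se}, in the general form of Apostolov, Dr\u{a}ghici and Moroianu \cite{ADM}; we derive it in the appendix to fix the constants. Chern numbers were estimated through the canonical Ricci form, for Einstein metrics, in \cite{D3}. The new ingredients here are Lemma~\ref{lem:algebra} and the maximum principle of Section~\ref{sec:equality}. The latter is modelled on Hopf's classical argument for holomorphic quadratic differentials.

\section{The canonical connection and its Ricci form}\label{sec:connection}

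The canonical connection is $D=\nabla-A$, where $A_X=\frac12J(\nabla_XJ)$. It preserves $g$ and $J$. Set $S(X,Y,Z)=g(A_XY,Z)$. Since $A_X$ anticommutes with $J$, the tensor $S(X,\cdot,\cdot)$ has no $(1,1)$-part, and $(\nabla_X\omega)(Y,Z)=2\ii\,S(X,Y,Z)$ for $Y,Z\in T^{1,0}M$. Thus $d\omega=0$ says that $S$ has type $(3,0)+(0,3)$ and that
\begin{equation}\label{eq:cyclic}
S_{ijk}=-S_{ikj},\qquad S_{ijk}+S_{jki}+S_{kij}=0 .
\end{equation}
The structure is K\"ahler if and only if $S=0$. The torsion of $D$ is
\begin{equation}\label{eq:torsion}
T(e_i,\bar e_j)=0,\qquad T(e_i,e_j)=S_{kij}\,\bar e_k .
\end{equation}
Indices after a comma denote $D$-derivatives. Define the Hermitian matrices
\[
\Phi_{a\bar b}=S_{ajk}\overline{S_{bjk}},\qquad
\Psi_{a\bar b}=S_{jak}\overline{S_{jbk}},\qquad E=2\Psi-\Phi .
\]
Each has trace $|S|^2$. Let $R^D$ be the curvature of $D$, and put
\[
\rho(X,Y)=R^D(X,Y,e_j,\bar e_j),\qquad \rho'=(\rho_{a\bar b}),\qquad \rho''=(\rho_{ab}).
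\]
The real form $\ii\rho$ is closed and represents $2\pi c_1$.

\begin{lemma}\label{lem:identities}
On an almost K\"ahler manifold,
\begin{gather}
\rho'=\Ric'+E,\label{eq:rho}\\
\rho_{ab}=-S_{jab,\bar j},\qquad \Ric_{ab}+\rho_{ab}=2S_{abj,\bar j},\label{eq:div}\\
R^D_{a\bar bc\bar d}-R^D_{c\bar ba\bar d}=S_{pac}\overline{S_{dbp}},\label{eq:skew}\\
R^D_{a\bar ll\bar b}=\Ric_{a\bar b}+\tfrac12E_{a\bar b}.\label{eq:third}
\end{gather}
\end{lemma}

\begin{proof}
We have
\[
R(X,Y)=R^D(X,Y)+(D_XA)_Y-(D_YA)_X+A_{T(X,Y)}+[A_X,A_Y].
\]
Separating types gives
\begin{equation}\label{eq:components}
\begin{gathered}
R_{ijkl}=S_{jkl,i}-S_{ikl,j},\qquad R_{\bar ijkl}=S_{jkl,\bar i},\qquad
R_{\bar i\bar jkl}=\overline{S_{pij}}S_{pkl},\\
R_{ijk\bar l}=R^D_{ijk\bar l},\qquad
R_{i\bar jk\bar l}=R^D_{i\bar jk\bar l}+S_{ikp}\overline{S_{jlp}} .
\end{gathered}
\end{equation}
By pair symmetry,
\[
\Ric_{ab}=R_{jab\bar j}+R_{\bar jabj}=S_{baj,\bar j}+S_{abj,\bar j},\qquad
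\rho_{ab}=R_{j\bar jab}=-S_{jab,\bar j}.
\]
Since $-S_{jab}=S_{abj}-S_{baj}$, this proves \eqref{eq:div}. The first Bianchi identity gives
\begin{equation}\label{eq:bianchi}
R_{a\bar bc\bar d}-R_{c\bar ba\bar d}=R_{ac\bar b\bar d}=S_{pac}\overline{S_{pbd}} .
\end{equation}
Hence the left side of \eqref{eq:skew} equals $S_{pac}(\overline{S_{pbd}}+\overline{S_{bdp}})$, which is the right side by \eqref{eq:cyclic}. Next,
\[
\Ric_{a\bar b}=R_{j\bar ba\bar j}+R_{\bar j\bar baj}=R_{j\bar ba\bar j}-\Psi_{a\bar b}.
\]
With \eqref{eq:bianchi} this gives $R_{a\bar bj\bar j}=\Ric_{a\bar b}+2\Psi_{a\bar b}$, and \eqref{eq:rho} follows from \eqref{eq:components}. Finally,
\[
R_{a\bar ll\bar b}=R_{l\bar ba\bar l}=\Ric_{a\bar b}+\Psi_{a\bar b},\qquad
S_{alp}\overline{S_{lbp}}=\tfrac12\Phi_{a\bar b},
\]
the second equality because $S_{lbp}-S_{pbl}=S_{blp}$. This proves \eqref{eq:third}.
\end{proof}

\begin{proposition}[Sekigawa's formula \cite{Se,ADM}]\label{prop:sekigawa}
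On a closed almost K\"ahler manifold, with $R^{4,0}=(R_{ijkl})$,
\begin{equation}\label{eq:sekigawa}
\int_M|\Ric''|^2=\int_M\Bigl(|R^{4,0}|^2+|\rho''|^2+2\tr(\Ric'E)+4|\Psi|^2+|\Phi|^2\Bigr).
\end{equation}
In particular, if $\Ric''=0$ and $\tr(\Ric'E)\ge0$ everywhere, then the manifold is K\"ahler.
\end{proposition}

The formula is proved in Appendix~\ref{sec:appendix}. The last assertion follows from it because $\Phi=0$ implies $S=0$.

\section{The algebra of the torsion}\label{sec:algebra}

For three distinct indices, the numbers $S_{ijk},S_{jki},S_{kij}$ add up to zero. They are therefore the sides of a triangle in the complex plane. Both statements below come from this fact.

\begin{lemma}\label{lem:algebra}
Let $S$ satisfy \eqref{eq:cyclic}, and let $E=2\Psi-\Phi$.
\begin{enumerate}
\item Let $H\ge0$ be Hermitian with eigenvalues $h_1,\dots,h_n$. If $\sqrt{h_k}\le\sqrt{h_i}+\sqrt{h_j}$ for all distinct $i,j,k$, then $\tr(HE)\ge0$.
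\item One always has $|E|\le\tr E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\mathbb R^n$. In any unitary basis, the diagonal of $E$ is the vector
\begin{equation}\label{eq:diagonal}
\sum_{i,j,k}|S_{ijk}|^2(\epsilon_j+\epsilon_k-\epsilon_i).
\end{equation}
The terms with $j=k$ vanish. A term with $i=j$ or $i=k$ is a nonnegative multiple of a basis vector. For $i<j<k$ put $\xi=S_{ijk}$, $\eta=S_{jki}$, $\zeta=S_{kij}$. The six terms with this set of indices add up to $2w$, where
\[
w=(|\eta|^2+|\zeta|^2-|\xi|^2)\epsilon_i+(|\zeta|^2+|\xi|^2-|\eta|^2)\epsilon_j+(|\xi|^2+|\eta|^2-|\zeta|^2)\epsilon_k .
\]

(1) Choose a basis in which $H$ is diagonal. The terms with a repeated index contribute nonnegatively to $\tr(HE)$. Substituting $\zeta=-\xi-\eta$, we get
\begin{equation}\label{eq:binary}
h_iw_i+h_jw_j+h_kw_k=2h_j|\xi|^2+2h_i|\eta|^2+2(h_i+h_j-h_k)\Rea(\xi\bar\eta).
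\end{equation}
This Hermitian form in $(\xi,\eta)$ is nonnegative if and only if $|h_i+h_j-h_k|\le2\sqrt{h_ih_j}$. That condition is
\[
\bigl|\sqrt{h_i}-\sqrt{h_j}\bigr|\le\sqrt{h_k}\le\sqrt{h_i}+\sqrt{h_j},
\]
which holds by assumption.

(2) Choose a basis in which $E$ is diagonal. The cone $\{u\in\mathbb R^n:|u|\le\sum_au_a\}$ is convex and contains each $\epsilon_a$. It suffices to show that it contains each $w$. Write $p=|\xi|$, $q=|\eta|$, $s=|\zeta|$. Then $\sum_aw_a=p^2+q^2+s^2\ge0$, and
\begin{align*}
\Bigl(\sum_aw_a\Bigr)^2-|w|^2
&=4(p^2q^2+q^2s^2+s^2p^2)-2(p^4+q^4+s^4)\\
&=2(p+q+s)(-p+q+s)(p-q+s)(p+q-s).
\end{align*}
The product is nonnegative because $\xi+\eta+\zeta=0$. By Heron's formula it is $32$ times the squared area of the triangle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinch}]
For distinct $i,j,k$, condition \eqref{eq:triangle} gives
\[
\sqrt{\lambda_k}\le\sqrt{\lambda_n}\le\sqrt{\lambda_1}+\sqrt{\lambda_2}\le\sqrt{\lambda_i}+\sqrt{\lambda_j}.
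\]
Lemma~\ref{lem:algebra}(1) gives $\tr(\Ric'E)\ge0$, and Proposition~\ref{prop:sekigawa} applies. If $\mu g\le\Ric\le4\mu g$, then $\sqrt{\lambda_n}\le2\sqrt\mu\le\sqrt{\lambda_1}+\sqrt{\lambda_2}$.
\end{proof}

\begin{remark}\label{rem:sharp}
Suppose $\Ric'\ge0$ and \eqref{eq:triangle} fails at a point. Then the form \eqref{eq:binary} for the indices $1,2,n$ takes a negative value. So there is a tensor $S$ satisfying \eqref{eq:cyclic} with $\tr(\Ric'E)<0$. After scaling $S$ down, this term dominates $4|\Psi|^2+|\Phi|^2$. Hence the constant $4$ cannot be improved by a pointwise estimate of the last three terms of \eqref{eq:sekigawa}. This shows a limit of the method; it does not give a counterexample.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:chern}]
The usual formula for the square of a real two-form gives
\begin{equation}\label{eq:square}
\frac{4\pi^2}{(n-2)!}\,c_1^2\cdot[\omega]^{n-2}
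=\int_M\Bigl((\tr\rho')^2-|\rho'|^2+|\rho''|^2\Bigr)\frac{\omega^n}{n!}.
\end{equation}
Since $\Ric'\ge0$, we have $|\Ric'|\le\tr\Ric'$, with equality exactly when the rank is at most one. By \eqref{eq:rho} and Lemma~\ref{lem:algebra}(2),
\begin{equation}\label{eq:chain}
|\rho'|\le|\Ric'|+|E|\le\tr\Ric'+\tr E=\tr\rho'.
\end{equation}
Thus the integrand in \eqref{eq:square} is nonnegative. It is positive wherever $\Ric'$ has rank at least two.
\end{proof}

\section{The case of equality}\label{sec:equality}

Throughout this section $\Ric\ge0$ and $c_1^2\cdot[\omega]^{n-2}=0$.

\subsection{Reduction to an invariant Ricci tensor}

By \eqref{eq:square} and \eqref{eq:chain}, the following hold at every point:
\begin{itemize}
\item $\rho''=0$;
\item $\Ric'$ has rank at most one;
\item one of $\Ric'$ and $E$ is a nonnegative multiple of the other.
\end{itemize}
In particular $\tr(\Ric'E)\ge0$. Proposition~\ref{prop:sekigawa} now proves Theorem~\ref{thm:equality}(1). For the other two cases it suffices to show that the open set
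\[
W=\{\Ric''\ne0\}
\]
is empty.

\subsection{The structure on $W$}

Since $\Ric\ge0$, the matrix $\Ric'$ is nonzero on $W$, so it has rank one there. Choose local unitary frames with $e_1$ in its nonzero eigenline. Greek indices run from $2$ to $n$. If $X$ is a real vector orthogonal to $e_1$ and $\bar e_1$, then $\Ric(X,X)+\Ric(JX,JX)=0$. Hence $X$ lies in the kernel of the nonnegative tensor $\Ric$. Up to conjugation, the only nonzero components of $\Ric$ are therefore
\[
\lambda=\Ric_{1\bar1}>0,\qquad \sigma=\Ric_{11}\ne0 .
\]
We fix the phase of $e_1$ so that $\sigma=|\Ric''|>0$.

Since $E$ is a multiple of $\Ric'$, we have $E_{1\bar1}=\tr E=|S|^2$. In \eqref{eq:diagonal}, the coefficient of $\epsilon_1$ in a nonzero term is at most $|S_{ijk}|^2$. Equality holds only if $i\ne1$ and one of $j,k$ equals $1$. So the only possibly nonzero components of $S$ are
\[
S_{\alpha1\beta}=-S_{\alpha\beta1}=:m_{\alpha\beta},
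\]
and $m$ is symmetric by \eqref{eq:cyclic}. By \eqref{eq:rho}, the only nonzero component of $\rho$ is
\[
\rho_{1\bar1}=\tr\rho'=:r=\lambda+2|m|^2>0.
\]
Write
\[
D_Xe_1=a(X)e_1+\gamma_\alpha(X)e_\alpha,\qquad
g(D_Xe_\alpha,\bar e_1)=-\overline{\gamma_\alpha(\bar X)},
\]
where $a$ is an imaginary one-form. Set
\[
z_\alpha=\gamma_\alpha(e_1),\qquad y_\alpha=\gamma_\alpha(\bar e_1),\qquad v_{\alpha\beta}=\gamma_\alpha(\bar e_\beta).
\]

\begin{lemma}\label{lem:structure}
On $W$ we have
\begin{gather}
\gamma_\alpha(e_\beta)=0,\qquad v_{\alpha\beta}=v_{\beta\alpha},\qquad e_\alpha(r)=r\,\overline{y_\alpha},\label{eq:closed}\\
y_\alpha m_{\alpha\beta}=0,\label{eq:kernel}\\
\bar e_1(\sigma)=2a(\bar e_1)\,\sigma.\label{eq:holomorphic}
\end{gather}
In cases \textup{(2)} and \textup{(3)} of Theorem~\ref{thm:equality}, $y=0$ on $W$.
\end{lemma}

\begin{proof}
By \eqref{eq:torsion}, the values of $T$ lie in the span of the $e_\alpha$ and $\bar e_\alpha$, which is the kernel of $\rho$. Thus $d\rho=0$ implies that $(D_{e_i}\rho)(e_k,\bar e_j)$ is symmetric in $i,k$. Now
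\begin{gather*}
(D_X\rho)(e_1,\bar e_1)=X(r),\qquad (D_X\rho)(e_\alpha,\bar e_\beta)=0,\\
(D_X\rho)(e_1,\bar e_\alpha)=r\gamma_\alpha(X),\qquad
(D_X\rho)(e_\alpha,\bar e_1)=r\,\overline{\gamma_\alpha(\bar X)}.
\end{gather*}
The choices $(i,k,j)=(\beta,1,\alpha)$, $(\alpha,\beta,1)$ and $(\alpha,1,1)$ give the three equations in \eqref{eq:closed}.

Since $S(e_1,\cdot,\cdot)=0$, we have $(D_XS)_{1\beta j}=-\gamma_\alpha(X)S_{\alpha\beta j}$. Hence $S_{1\beta j,\bar j}=y_\alpha m_{\alpha\beta}$. This vanishes by \eqref{eq:div}, because $\Ric_{1\beta}=\rho_{1\beta}=0$.

The scalar curvature is $2\lambda$, so the contracted Bianchi identity gives
\[
(\nabla_{\bar e_j}\Ric)(e_j,e_1)+(\nabla_{e_j}\Ric)(\bar e_j,e_1)=e_1(\lambda).
\]
Replacing $\nabla$ by $D$ changes the left side by a multiple of $m_{\alpha\beta}\Ric_{\bar\alpha\bar\beta}=0$. The terms with $j=\alpha$ are then $\sigma\overline{\gamma_\alpha(e_\alpha)}$ and $\lambda\gamma_\alpha(e_\alpha)$, and they vanish by \eqref{eq:closed}. The terms with $j=1$ are $\bar e_1(\sigma)-2a(\bar e_1)\sigma$ and $e_1(\lambda)$. This proves \eqref{eq:holomorphic}.

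If the Hermitian scalar curvature is constant, then $r$ is constant and \eqref{eq:closed} gives $y=0$. Suppose $n=2$. By \eqref{eq:div}, $S$ cannot vanish on a nonempty open subset of $W$. So the scalar $m_{22}$ is nonzero on a dense subset of $W$, and \eqref{eq:kernel} gives $y=0$.
\end{proof}

\subsection{The maximum principle}

\begin{lemma}\label{lem:curvature}
If $y=0$ on $W$, then
\[
da(e_1,\bar e_1)=\lambda+|m|^2+|v|^2>0 .
\]
\end{lemma}

\begin{proof}
The structure equation gives
\[
R^D_{1\bar11\bar1}=da(e_1,\bar e_1)+|z|^2-|y|^2=da(e_1,\bar e_1)+|z|^2 .
\]
Both $D_{\bar e_1}e_1$ and $D_{e_\alpha}e_1$ are multiples of $e_1$. Therefore
\[
R^D_{\alpha\bar11\bar\alpha}=-\gamma_\alpha([e_\alpha,\bar e_1]).
\]
Each form $\gamma_\alpha$ vanishes on $\bar e_1$ and on the $e_\beta$. Modulo these vectors, \eqref{eq:torsion} gives
\[
[e_\alpha,\bar e_1]=D_{e_\alpha}\bar e_1-D_{\bar e_1}e_\alpha
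\equiv\overline{v_{\beta\alpha}}\,\bar e_\beta+\overline{z_\alpha}\,e_1 .
\]
Since $v$ is symmetric, summing over $\alpha$ yields $R^D_{\alpha\bar11\bar\alpha}=-|v|^2-|z|^2$. By \eqref{eq:skew},
\[
R^D_{1\bar1\alpha\bar\alpha}=R^D_{\alpha\bar11\bar\alpha}+S_{p1\alpha}\overline{S_{\alpha1p}}=|m|^2-|v|^2-|z|^2 .
\]
Adding the two contributions to $\rho_{1\bar1}$, we obtain
\[
\lambda+2|m|^2=da(e_1,\bar e_1)+|m|^2-|v|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Case (1) was proved above. In cases (2) and (3), suppose that $W$ is nonempty. Then $|\Ric''|$ attains a positive maximum at a point $p\in W$. Put $f=\log\sigma$ near $p$. Since $f$ is real and $a$ is imaginary, \eqref{eq:holomorphic} gives
\[
a(\bar e_1)=\tfrac12\bar e_1(f),\qquad a(e_1)=-\tfrac12e_1(f).
\]
Both vanish at $p$. By Lemma~\ref{lem:structure} we have $y=0$, so $[e_1,\bar e_1]=D_{e_1}\bar e_1-D_{\bar e_1}e_1$ lies in the span of $e_1$ and $\bar e_1$. Hence, at $p$,
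\[
da(e_1,\bar e_1)=\tfrac12(e_1\bar e_1+\bar e_1e_1)f\le0 .
\]
This contradicts Lemma~\ref{lem:curvature}. Thus $\Ric''=0$, and case (1) applies.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A new obstruction in every dimension}

Let $X_k=\CP^2\#k\overline{\CP}{}^2$ with $k\ge10$. Give it a K\"ahler form $\omega_X$ with small exceptional curves, so that $c_1(X_k)\cdot[\omega_X]>0$. For $n\ge3$ consider
\[
M=X_k\times\CP^{n-2},\qquad \omega_t=\omega_X+t\,\omega_{FS},
\]
where $[\omega_{FS}]$ is the hyperplane class. The manifold $M$ has Riemannian metrics of positive Ricci curvature, since $X_k$ does \cite{SY}. Also $c_1\cdot[\omega_t]^{n-1}>0$ for all $t>0$. However,
\[
c_1^2\cdot[\omega_t]^{n-2}=(9-k)t^{n-2}+O(t^{n-3}).
\]
By Theorem~\ref{thm:chern}, for large $t$ no metric compatible with $\omega_t$ has $\Ric\ge0$.

\subsection{Pencils of Calabi--Yau hypersurfaces}

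Let $Z$ be the blow-up of $\CP^n$ along the base locus of a general pencil of hypersurfaces of degree $n+1$. Then $c_1(Z)$ is the class of a fibre of $Z\to\CP^1$, so $c_1^2=0$. Theorem~\ref{thm:equality} applies to every symplectic form on $Z$ with this first Chern class.

For $n=2$ we have $Z=X_9$. Any symplectic form inducing the standard orientation of $X_k$ has $c_1^2=9-k$. So for $k\ge9$ no such form has a compatible non-integrable structure with $\Ric\ge0$. This case was left open by Nguyen, Ning and Pusey-Nazzaro \cite[\S4.1]{NNP}.

\subsection{Higher powers of $c_1$}

A small non-integrable compatible perturbation of the complex structure of $\CP^2$ still has $\Ric>0$. Its product with a flat complex torus of positive dimension is a non-K\"ahler almost K\"ahler manifold with $\Ric\ge0$ and $c_1^3=0$. Thus vanishing of $c_1^3\cdot[\omega]^{n-3}$ does not imply integrability, even when $\Ric\ge0$.

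\appendix
\section{The integral formula}\label{sec:appendix}

\begin{proof}[Proof of Proposition~\ref{prop:sekigawa}]
Put
\[
I_0=S_{ljk,i}\overline{S_{ljk,i}},\qquad
I_1=S_{ljk,i}\overline{S_{ijk,l}},\qquad
I_2=S_{ljk,i}\overline{S_{lik,j}} .
\]
By \eqref{eq:components} and \eqref{eq:cyclic}, the first Bianchi identity for $R_{ijkl}$ reads
\[
S_{ljk,i}+S_{lki,j}+S_{lij,k}=0 .
\]
Hence $I_0=2I_2$, and
\begin{equation}\label{eq:norm}
|R^{4,0}|^2=2I_0-2I_1=4I_2-2I_1 .
\end{equation}

The map $Y\mapsto A_YX$ has trace zero, by the type of $S$. So $D$ and $\nabla$ define the same divergence, and we may integrate by parts with $D$. Since $T(e_i,\bar e_j)=0$, commuting mixed derivatives produces only the action of $R^D(e_i,\bar e_j)$. Two integrations by parts and \eqref{eq:div} give
\[
\int_MI_1=\int_M\bigl(|\rho''|^2+K_1\bigr),\qquad
\int_MI_2=\int_M\bigl(\tfrac14|\Ric''|^2+\tfrac14|\rho''|^2+K_2\bigr),
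\]
where
\begin{align*}
K_1&=-R^D_{i\bar ll\bar p}S_{pjk}\overline{S_{ijk}}-2R^D_{i\bar lj\bar p}S_{lpk}\overline{S_{ijk}},\\
K_2&=-\bigl(R^D_{i\bar jl\bar p}S_{pjk}+R^D_{i\bar jj\bar p}S_{lpk}+R^D_{i\bar jk\bar p}S_{ljp}\bigr)\overline{S_{lik}} .
\end{align*}
Using \eqref{eq:third} and renaming indices, we find
\[
4K_2-2K_1=-2\tr\bigl((\Ric'+\tfrac12E)E\bigr)+4R^D_{a\bar bc\bar d}\,Q_{abcd},
\]
with
\begin{align*}
Q_{abcd}&=S_{bdk}\overline{S_{ack}}-S_{dbk}\overline{S_{cak}}-S_{kbd}\overline{S_{kac}}\\
&=-S_{dbk}\overline{S_{kac}}-S_{kbd}\overline{S_{cak}} .
\end{align*}
The second line uses $S_{dbk}=S_{bdk}+S_{kbd}$. Since $\overline{R^D_{a\bar bc\bar d}}=R^D_{b\bar ad\bar c}$, the two terms in that line give conjugate contributions. The first is skew in $a,c$, so \eqref{eq:skew} yields
\[
R^D_{a\bar bc\bar d}\,Q_{abcd}
=-\Rea\bigl(S_{pac}\overline{S_{dbp}}\,\overline{S_{kac}}\,S_{dbk}\bigr)=-\tr(\Phi\Psi).
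\]
Therefore
\begin{align*}
4K_2-2K_1&=-2\tr(\Ric'E)-|E|^2-4\tr(\Phi\Psi)\\
&=-2\tr(\Ric'E)-4|\Psi|^2-|\Phi|^2 .
\end{align*}
Integrating \eqref{eq:norm} now gives \eqref{eq:sekigawa}.
\end{proof}

\end{document}
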